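\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\rd{\mathbb{R}^d}
\def\rdd{\mathbb{R}^{2d}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\w{\mathrm{w}}
\def\eps{\varepsilon}
\def\tp{\tilde p}
\def\tq{\tilde q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal constants for the Hermite semigroup]{Optimal constants for the Hermite semigroup on modulation spaces and applications to its fractional powers}
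\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+|x|^2$ in $\rd$, and let the modulation spaces $M^{p,q}$, $0<p,q\le\infty$, be normed with the Gaussian window. We prove an explicit bound $A(t)^d$ for $e^{-tH}\colon M^{p_1,q_1}\to M^{p_2,q_2}$. It is the exact operator norm for every $t>0$ if $p_2\ge p_1$ or $q_2\ge q_1$. In the remaining case it is the exact norm if and only if $t$ is at least an explicit time $t_*$. For all times and exponents it is the exact norm on vector-valued functions, and $A(t)$ is the smallest number for which the scalar bound holds in every dimension.

As applications we compute the norms of all inclusions between the spaces $M^{p,q}$ and, for every $\beta>0$ and all exponents, the leading term of the norm of $e^{-tH^\beta}$ as $t\to0$ and as $t\to+\infty$. The constants are explicit, except at small times when both exponents decrease. There the constant is given by a periodic extremal problem, of which Abrikosov's problem is a special case.
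\end{abstract}
\maketitle

\section{Introduction and discussion of the results}

The Hermite operator $H=-\Delta+|x|^2$ generates one of the few semigroups for which exact operator norms are available. The model result is Nelson's hypercontractivity theorem \cite{nelson}, followed by its holomorphic counterparts \cite{carlen,janson}. Much less precise information is available on the mixed-norm spaces of phase space analysis, although these are by now a common setting for the heat equations of $H$ and of its powers $H^\beta$.

Let $\Phi_\alpha$, $\alpha\in\mathbb N^d$, be the normalised Hermite functions, and let $P_k$ be the orthogonal projection onto the span of those with $|\alpha|=k$. For $\beta>0$,
\[
e^{-tH^\beta}f=\sum_{k\ge0}e^{-t(2k+d)^\beta}P_kf,\qquad f\in\cS'(\rd).
\]
A question about constants requires a choice of window. We always take the ground state $\Phi_0(y)=\pi^{-d/4}e^{-|y|^2/2}$ and set, for $z=(x,\xi)\in\rdd$ and $0<p,q\le\infty$,
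\[
Vf(z)=\int_{\rd}e^{-i\xi\cdot y}f(y)\Phi_0(y-x)\,dy,\qquad
\|f\|_{M^{p,q}}=\|Vf\|_{p,q}\coloneqq\big\|\|Vf\|_{L^p_x}\big\|_{L^q_\xi}.
\]
Given $0<p_1,q_1,p_2,q_2\le\infty$, we write $\cN_\beta(t)=\|e^{-tH^\beta}\|_{M^{p_1,q_1}\to M^{p_2,q_2}}$ and
\[
\frac1{\tp}=\Big(\frac1{p_2}-\frac1{p_1}\Big)_+,\qquad
\frac1{\tq}=\Big(\frac1{q_2}-\frac1{q_1}\Big)_+,\qquad
\sigma=\frac d{2\beta}\Big(\frac1{\tp}+\frac1{\tq}\Big).
\]
Bhimani, Manna, Nicola, Thangavelu and Trapasso \cite[Thm.\ 1.1]{BMNTT} proved that
\begin{equation}\label{old}
\cN_\beta(t)\le C_0t^{-\sigma}\quad(0<t\le1),\qquad
\cN_\beta(t)\le C_0e^{-td^\beta}\quad(t\ge1),
\end{equation}
with an unspecified $C_0$ depending on $d$, $\beta$ and the exponents. Our aim is to replace these bounds by identities.

For $a>0$ put
\[
\nu_p(a)=\|e^{-ay^2/2}\|_{L^p(\mathbb R)}=\Big(\frac{2\pi}{pa}\Big)^{\frac1{2p}},\qquad \nu_\infty(a)=1,\qquad
a_t=\frac12+\Big(a-\frac12\Big)e^{-4t},
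\]
and define a function which does not depend on the dimension:
\begin{equation}\label{defA}
A(t)=e^{-t}\sup_{\substack{a,b>0\\ a+b\le1}}\frac{\nu_{p_2}(a_t)\,\nu_{q_2}(b_t)}{\nu_{p_1}(a)\,\nu_{q_1}(b)}.
\end{equation}
Let $t_*=0$ if $p_2\ge p_1$ or $q_2\ge q_1$, and otherwise
\[
t_*=\frac14\log\Big(1+\frac2{\tp/p_1+\tq/q_1}\Big)\in(0,+\infty].
\]
Finally, let $g_s(y)=e^{-s|y|^2/2}$ for $s>0$, and $c_r=\Gamma(1+r/2)^{1/r}$. The main result is the following.

\begin{theorem}\label{main}
For all $0<p_1,q_1,p_2,q_2\le\infty$, $d\ge1$ and $t>0$,
\begin{equation}\label{mainest}
\|e^{-tH}f\|_{M^{p_2,q_2}}\le A(t)^d\,\|f\|_{M^{p_1,q_1}}.
\end{equation}
\begin{itemize}
\item[(a)] If $t\ge t_*$, then $\cN_1(t)=A(t)^d$, and the norm is obtained by testing on the Gaussians $g_s$. If moreover all exponents are finite, the extremisers are exactly the multiples of a single $g_s$.
\item[(b)] If $t<t_*$, then $\cN_1(t)<A(t)^d$. If moreover $p_1,q_1<\infty$, testing on the $g_s$ gives strictly less than $\cN_1(t)$, and
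\begin{equation}\label{dimfree}
\cN_1(t)\ge\frac{c_{\min\{p_2,q_2\}}}{c_{\max\{p_1,q_1\}}}\,A(t)^d.
\end{equation}
\item[(c)] For all exponents and all $t>0$ we have $\lim_{d\to\infty}\cN_1(t)^{1/d}=A(t)$. In every dimension, $A(t)^d$ is the least $C$ such that, for all finite families $(f_j)$,
\[
\Big\|\Big(\sum_j|Ve^{-tH}f_j|^2\Big)^{1/2}\Big\|_{p_2,q_2}\le C\,\Big\|\Big(\sum_j|Vf_j|^2\Big)^{1/2}\Big\|_{p_1,q_1}.
\]
\end{itemize}
\end{theorem}

For example, the norm of $e^{-tH}$ on $M^{\infty,1}$ is $(\cosh2t)^{-d/2}$. From $M^{4,4}$ to $M^{2,2}$ the norm equals $A(t)^d$ for $t\ge\frac14\log2$. At earlier times it lies between $2^{-1/4}A(t)^d$ and $A(t)^d$, whatever the dimension.

Here is the mechanism behind \eqref{defA}. In phase space $e^{-tH}$ is a dilation followed by multiplication by a Gaussian. H\"older's inequality for this multiplication is saturated by a profile $e^{-(a|x|^2+b|\xi|^2)/2}$, but the uncertainty principle forbids $a+b>1$. For $t>t_*$ this constraint is active. Its Lagrange multiplier then turns out to be the time for which a heat flow must be run, in $x$ and in $\xi$ alike, in order to compare the two norms. Since the two times agree, the flow is isotropic and subharmonicity applies. For $t<t_*$ the best profile has $a+b<1$. It is the square function of a family, but it is not of the form $|Vf|$.

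The same argument gives the best constants in the inclusions, and decides when the semigroup is contractive.

\begin{corollary}\label{cor}
\textup{(a)} Let $\delta=1/p_1-1/p_2\ge0$ and $\eta=1/q_1-1/q_2\ge0$. The inclusion $M^{p_1,q_1}\hookrightarrow M^{p_2,q_2}$ has norm $E(p_1,q_1;p_2,q_2)^d$, where, with $0^0=1$,
\[
E(p_1,q_1;p_2,q_2)=\frac{\nu_{p_2}(1)\,\nu_{q_2}(1)}{\nu_{p_1}(1)\,\nu_{q_1}(1)}\Big(\frac{\delta^\delta\eta^\eta}{(\delta+\eta)^{\delta+\eta}}\Big)^{1/2}.
\]
\textup{(b)} The largest $\omega$ such that $\|e^{-tH}\|_{M^{p,q}\to M^{p,q}}\le e^{-\omega t}$ for all $t>0$ is
\[
\omega=d\big(1-(p^{-1/2}-q^{-1/2})^2\big).
\]
In particular, the semigroup is contractive on $M^{p,q}$ if and only if $|p^{-1/2}-q^{-1/2}|\le1$.
\end{corollary}

We turn to arbitrary $\beta>0$. If $|U|$ is periodic with respect to $L\bZ^{2d}$, let $[U]_{p,q}$ be the mixed norm of $U$ on $[0,L]^d\times[0,L]^d$, each factor carrying normalised Lebesgue measure. Let $\mathcal P$ be the set of nonzero $h\in\cS'(\rd)$ such that $|Vh|$ is periodic in this sense for some $L>0$. It contains, for instance, the Dirac comb on $\sqrt{2\pi}\,\bZ^d$.

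\begin{theorem}\label{asym}
Let $\beta>0$ and $0<p_1,q_1,p_2,q_2\le\infty$. Then
\begin{align}
\lim_{t\to+\infty}e^{td^\beta}\cN_\beta(t)&=\big(\nu_{p_2}(\tfrac12)\,\nu_{q_2}(\tfrac12)\,E(p_1,q_1;\infty,\infty)\big)^d,\label{large}\\
\lim_{t\to0}t^{\sigma}\cN_\beta(t)&=K\,\big\|e^{-(|x|^2+|\xi|^2)^\beta}\big\|_{\tp,\tq},\label{small}
\end{align}
where $K>0$ is independent of $\beta$ and is given by
\[
K=\begin{cases}
E\big(p_1,q_1;\max\{p_1,p_2\},\max\{q_1,q_2\}\big)^d&\text{if }p_2\ge p_1\text{ or }q_2\ge q_1,\\[1mm]
\sup_{h\in\mathcal P}\,[Vh]_{p_2,q_2}/[Vh]_{p_1,q_1}&\text{if }p_2<p_1\text{ and }q_2<q_1.
\end{cases}
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] By \eqref{small}, the exponent $\sigma$ in \eqref{old} is optimal in all cases. In \cite{BMNTT} this exponent is explained by comparing $e^{-tH^\beta}$ with multiplication by $e^{-t|z|^{2\beta}}$. That heuristic gives the right leading term up to the factor $K$.
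\item[(ii)] When both exponents decrease we have $K\le1$. If $p_1,q_1<\infty$, then $K$ is at least the dimension-free constant in \eqref{dimfree}.
\item[(iii)] Let $d=1$, $p_1=q_1=4$ and $p_2=q_2=2$. Then $K^{-4}$ is the Abrikosov constant of the lowest Landau level. (For unmixed norms, allowing all period lattices does not change $K$; see Section \ref{frac}.) The recent preprints \cite{DS} and \cite[Thm.\ 4.1]{Abr}, which follow the construction of sharp Gaussian minorants in \cite{OAI}, identify this constant with $\Theta=\sum_{\lambda}e^{-\pi|\lambda|^2}\approx1.1596$, the sum being over the triangular lattice of covolume one. Granting their result, which we use nowhere else, \eqref{small} becomes
\[
\cN_\beta(t)\sim\big(\pi\,\Gamma(1+1/\beta)/\Theta\big)^{1/4}(4t)^{-1/(4\beta)},\qquad t\to0.
\]
\item[(iv)] We do not find the exact scalar norm for $t<t_*$. A formula for it would determine $K$ for all exponents. Already for $M^{2,2}\to M^{1,1}$ this is a version of Hedenmalm's zero packing problem \cite{hed}, which to our knowledge is open. For $\beta\ne1$ and fixed $t$ we find the exact norm only in the cases of Remark \ref{exactfrac}.
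\item[(v)] The Fourier transform commutes with $H$, so all the results carry over to the Wiener amalgam spaces $W^{p,q}=\mathcal FM^{p,q}$.
\end{itemize}
\end{remark}

Estimates of the type \eqref{old} have since been obtained on Lebesgue spaces \cite{BMNTT2}, for anharmonic oscillators \cite{CCDKR,DKM} and on weighted modulation spaces \cite{DD}. As far as we know, the constants remain unspecified in this literature. The closest sharp results concern unmixed norms. For $p_1=q_1$ and $p_2=q_2$, Corollary \ref{cor}(a) is due to Carlen \cite{carlen}, after Lieb \cite{lieb}. In that case the value of the norm in Theorem \ref{main}(a) follows from \cite{carlen,janson} and H\"older's inequality, and it is attained at $\Phi_0$. Versions for log-subharmonic functions are in \cite{GKL,kalaj}. Sharp mixed-norm inequalities of Lieb type, with Lebesgue norms on one side, are studied in \cite{DLP}. Such inequalities meet Corollary \ref{cor}(a) when one of the two spaces is $L^2$. The idea of combining Gaussian hypercontractivity with analyticity comes from \cite{carlen}. The new point is that it survives for mixed norms, where $\Phi_0$ is in general not extremal, once the reference Gaussian is chosen as described above. The last part of the proof of Theorem \ref{asym} is a local density approximation, in the spirit of those for the quartic energy of rotating condensates \cite{ABN,NgR}.

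Section \ref{prel} gathers the tools. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{proofmain}, and Theorem \ref{asym} in Section \ref{frac}.

\section{Preliminary results}\label{prel}

We write $\la z\ra=(1+|z|^2)^{1/2}$ and $\pi(z)f(y)=e^{i\xi\cdot y}f(y-x)$. Thus $Vf(z)=\la f,\pi(z)\Phi_0\ra$ and $|V\pi(z')f(z)|=|Vf(z-z')|$. If $0<\tau\le\min\{1,p,q\}$, then $\|\cdot\|_{p,q}^\tau$ and $[\,\cdot\,]_{p,q}^\tau$ are subadditive. The spaces $M^{p,q}$ increase with $p$ and $q$. For $s$ large, $Q^s\hookrightarrow M^{p,q}\hookrightarrow Q^{-s}$, where $\|f\|_{Q^s}=\|H^{s/2}f\|_{L^2}$. See \cite{CR,gro} for this background.

The Bargmann transform of $f\in\cS'(\rd)$ is the entire function
\[
\cB f(w)=\pi^{-d/4}\int_{\rd} f(y)e^{-|y|^2/2+y\cdot w-w\cdot w/4}\,dy=\sum_\alpha\la f,\Phi_\alpha\ra\frac{w^\alpha}{\sqrt{2^{|\alpha|}\alpha!}},\qquad w\in\mathbb C^d.
\]
The integral and the series give, respectively,
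\begin{equation}\label{barg}
|Vf(z)|=e^{-|z|^2/4}|\cB f(x-i\xi)|,\qquad \cB(e^{-tH}f)(w)=e^{-td}\cB f(e^{-2t}w).
\end{equation}
We call $u\colon\rdd\to[0,\infty)$ \emph{admissible} if it is bounded, continuous, not identically zero, and $\log u+|z|^2/4$ is subharmonic. By \eqref{barg}, $(\sum_j|Vf_j|^2)^{1/2}$ is admissible for every nonzero finite family in $M^{\infty,\infty}$.

\begin{example}\label{ex}
Let $G_{a,b}(z)=e^{-(a|x|^2+b|\xi|^2)/2}$.
\begin{itemize}
\item[(i)] With $a=s/(1+s)$ and $b=1-a$, we have $\cB g_s=Ce^{(b-a)w\cdot w/4}$ and $|Vg_s|=CG_{a,b}$. Likewise $|V1|=CG_{0,1}$ and $|V\delta_0|=CG_{1,0}$.
\item[(ii)] Let $a,b>0$ and $a+b\le1$. Since $|b-a|<1$, there are Schwartz functions $f_\alpha$, each a polynomial times a Gaussian, with
\[
\cB f_\alpha(w)=e^{(b-a)w\cdot w/4}(1-a-b)^{|\alpha|/2}\frac{w^\alpha}{\sqrt{2^{|\alpha|}\alpha!}}.
\]
Summing the exponential series shows that $u_n\coloneqq(\sum_{|\alpha|\le n}|Vf_\alpha|^2)^{1/2}$ increases to $G_{a,b}$.
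\end{itemize}
\end{example}

Let $\gamma_v$ be the centred Gaussian probability measure on $\rd$ with covariance $vI$, and let $T_\lambda F=F*\gamma_\lambda$, with $T_0=I$. After a rescaling, Nelson's theorem \cite{nelson} says that for $v>0$, $\lambda\ge0$ and $1<p,r<\infty$,
\begin{equation}\label{nelson}
\|T_\lambda F\|_{L^r(\gamma_v)}\le\|F\|_{L^p(\gamma_{v+\lambda})}\qquad\text{if }(r-1)v\le(p-1)(v+\lambda).
\end{equation}
We need its exponential form, which goes back to Bakry and \'Emery \cite{BE}. We call a real function $\phi$ \emph{tempered} if $\la\cdot\ra^{-N}\phi\in L^1$ for some $N$.

\begin{lemma}\label{hyper}
Let $v>0$, $\lambda\ge0$, $0<p,r<\infty$ and $rv<p(v+\lambda)$. For tempered $\phi$,
\[
\|e^{T_\lambda\phi}\|_{L^r(\gamma_v)}\le\|e^\phi\|_{L^p(\gamma_{v+\lambda})}.
\]
If the two sides are finite and equal, then $\phi$ is constant almost everywhere.
\end{lemma}

\begin{proof}
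By Jensen's inequality $e^{T_\lambda\phi}\le(T_\lambda e^{\phi/n})^n$. For $n$ large, \eqref{nelson} applies to $F=e^{\phi/n}$ with exponents $np$ and $nr$, and this gives the inequality. It also holds with a slightly larger $r$. In the case of equality two different $L^r(\gamma_v)$ norms of $e^{T_\lambda\phi}$ therefore coincide, so $T_\lambda\phi$ is constant. Since $T_\lambda$ is injective on $\cS'$, $\phi$ is constant too.
\end{proof}

The remaining results are used only in Section \ref{frac}. For $f\in M^{\infty,\infty}$ and $\ell>0$ consider the maximal function of Peetre type
\[
f^*_\ell(z)=\sup_{z'\in\rdd}\la z'\ra^{-\ell}|Vf(z+z')|.
\]
We denote by $a^\w$ the operator with Weyl symbol $a$.

\begin{lemma}\label{mult}
\textup{(a)} If $\ell\min\{1,p,q\}>2d$, then $\|f^*_\ell\|_{p,q}\le C\|f\|_{M^{p,q}}$.

\textup{(b)} Let $\omega>0$ satisfy $\omega(z+z')\le C_1\omega(z)\la z'\ra^M$, and let $a\in C^\infty(\rdd)$ satisfy $|\partial^\alpha a|\le C_\alpha\omega$ for all $|\alpha|\ge1$. Then for every $\ell>0$,
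\[
|V(a^\w f)-a\,Vf|\le C\omega f^*_\ell,
\]
where $C$ depends only on $d,\ell,M,C_1$ and the $C_\alpha$.
\end{lemma}

\begin{proof}
(a) Let $\tau=\min\{1,p,q\}$. We have $|Vf(z)|^\tau\le C\int_{|z'|\le1}|Vf(z+z')|^\tau dz'$. For $z=0$ this follows from the subharmonicity of $|\cB f|^\tau$, and in general by a time-frequency shift. Hence $(f^*_\ell)^\tau\le C\la\cdot\ra^{-\ell\tau}*|Vf|^\tau$, and we apply Minkowski's inequality in $L^{p/\tau,q/\tau}$.

(b) Since $\pi(z)^*a^\w\pi(z)=a(z+\cdot)^\w$, the difference at $z$ equals $\la f,\pi(z)h_z\ra$, where $h_z=(\overline{e_z})^\w\Phi_0$ and $e_z=a(z+\cdot)-a(z)$. The symbol $e_z$ and each of its derivatives are $O(\omega(z)\la\cdot\ra^{M+1})$. Therefore $h_z/\omega(z)$ stays in a bounded subset of $\cS(\rd)$ \cite[Sec.\ 1.2]{NR}. By the inversion formula for $V$,
\[
|\la f,\pi(z)h_z\ra|\le(2\pi)^{-d}\int|Vf(z+z')|\,|Vh_z(z')|\,dz'\le C\omega(z)f^*_\ell(z).\qedhere
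\]
\end{proof}

In particular, let $\chi\in C_c^\infty(\rdd)$ and $a(z)=\chi(\eps z-z_0)$. Then for all $N$ and $\ell$, uniformly in $0<\eps\le1$ and $z_0\in\rdd$,
\begin{equation}\label{cut}
|V(a^\w f)(z)-a(z)Vf(z)|\le C\eps\la\eps z-z_0\ra^{-N}f^*_\ell(z).
\end{equation}

The Shubin class $\Gamma^s$ consists of the smooth symbols with $|\partial^\alpha a(z)|\le C_\alpha\la z\ra^{s-|\alpha|}$ for all $\alpha$. We quote the following facts from \cite[Prop.\ 2.3 and Sec.\ 3]{BMNTT}, where they are deduced from \cite[Thms.\ 4.3.6 and 4.5.1]{NR}.

\begin{proposition}\label{symb}
Let $\beta>0$. Then $H^\beta=a_\beta^\w$, where $a_\beta\in\Gamma^{2\beta}$ and $a_\beta(z)=|z|^{2\beta}+O(\la z\ra^{2\beta-2})$. Moreover $e^{-sH^\beta}=b_s^\w$, and for each $N\in\mathbb N$ the symbols $s^Nb_s$, $0\le s\le1$, form a bounded subset of $\Gamma^{-2\beta N}$.
\end{proposition}

\section{Proof of the main result}\label{proofmain}

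Fix $t>0$ and let $\kappa=(e^{4t}-1)/2$. By \eqref{barg},
\[
|Ve^{-tH}f(e^{2t}z)|=e^{-td}\,G_{\kappa,\kappa}(z)\,|Vf(z)|.
\]
Set
\[
\cN'=\sup_{f\ne0}\frac{\|G_{\kappa,\kappa}Vf\|_{p_2,q_2}}{\|Vf\|_{p_1,q_1}},\qquad
R(a,b)=\frac{\nu_{p_2}(a+\kappa)\,\nu_{q_2}(b+\kappa)}{\nu_{p_1}(a)\,\nu_{q_1}(b)},\qquad
S=\sup_{\substack{a,b>0\\a+b\le1}}R(a,b).
\]
Since $a_t=e^{-4t}(a+\kappa)$, a change of variables gives $\cN_1(t)/A(t)^d=\cN'/S^d$, and similarly for families. So we have to compare $\cN'$ with $S^d$.

To each $(a,b)$ we attach the numbers
\[
v_1=\frac1{p_1a},\qquad v_2=\frac1{p_2(a+\kappa)},\qquad v_1'=\frac1{q_1b},\qquad v_2'=\frac1{q_2(b+\kappa)}.
\]
They play two roles. First,
\begin{equation}\label{grad}
2\,\partial_a\log R=v_1-v_2,\qquad 2\,\partial_b\log R=v_1'-v_2'.
\end{equation}
Second, suppose that the exponents are finite, and let $\|\cdot\|_{(i)}$ be the $L^{p_i,q_i}$ norm with respect to $d\gamma_{v_i}(x)\,d\gamma_{v_i'}(\xi)$. Then
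\begin{equation}\label{ratio}
\frac{\|G_{\kappa,\kappa}u\|_{p_2,q_2}}{\|u\|_{p_1,q_1}}=R(a,b)^d\,\frac{\|e^\phi\|_{(2)}}{\|e^\phi\|_{(1)}}\qquad\text{for }u=G_{a,b}\,e^\phi.
\end{equation}
For $u=G_{a,b}$ the left-hand side equals $R(a,b)^d$ for all exponents, finite or not.

\begin{proposition}\label{key}
For all exponents, all $\kappa>0$ and every admissible $u\in L^{p_1,q_1}$,
\[
\|G_{\kappa,\kappa}u\|_{p_2,q_2}\le S^d\|u\|_{p_1,q_1}.
\]
If the exponents are finite, the supremum $S$ is attained. If it is attained at $(a,b)$, then equality holds only for multiples of $G_{a,b}$.
\end{proposition}

\begin{proof}
{\bf Finite exponents.} Here $R\to0$ as $a\to0$ or $b\to0$, so $R$ has a maximum point $(a,b)$. By \eqref{grad}, there is $\lambda$ such that
\begin{equation}\label{kkt}
v_1-v_2=v_1'-v_2'=\lambda\ge0,\qquad\text{and }a+b=1\text{ if }\lambda>0.
\end{equation}
Since $\kappa>0$, we also have
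\begin{equation}\label{slack}
p_2v_2<p_1v_1,\qquad q_2v_2'<q_1v_1'.
\end{equation}
Write $u=G_{a,b}e^\phi$ and $\psi(\xi)=\log\|e^{\phi(\cdot,\xi)}\|_{L^{p_1}(\gamma_{v_1})}$. By \eqref{ratio} we must show that $\|e^\phi\|_{(2)}\le\|e^\phi\|_{(1)}$.

Both $\phi$ and $\psi$ are tempered. Indeed, $\log u+|z|^2/4$ is subharmonic and bounded above by $C\la z\ra^2$. The mean value inequality at a point where $u>0$ then gives $\int_{|z|\le\rho}|\phi|=O(\rho^{2d+2})$ for large $\rho$. Next, $\psi(\xi)\ge\int\phi(x,\xi)\,d\gamma_{v_1}(x)$ by Jensen's inequality, while $\psi(\xi)\le C\la\xi\ra^2+q_1^{-1}\|u(\cdot,\xi)\|_{L^{p_1}}^{q_1}$.

Let $T_\lambda^x$ denote $T_\lambda$ acting in the variable $x$. We claim that
\begin{equation}\label{submean}
\phi(x,\xi)\le\int T^x_\lambda\phi(x,\xi+\xi')\,d\gamma_\lambda(\xi').
\end{equation}
This is trivial if $\lambda=0$. If $\lambda>0$ then $a+b=1$, and
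\[
\phi=\log u+\tfrac14|z|^2+\tfrac14(a-b)(|x|^2-|\xi|^2)
\]
is subharmonic, the last term being harmonic. The measure $\gamma_\lambda\otimes\gamma_\lambda$ is radial in $\rdd$, so \eqref{submean} is the mean value inequality.

By \eqref{kkt} and \eqref{slack}, Lemma \ref{hyper} applies in $x$. For almost every $\xi$ it gives
\[
J(\xi)\coloneqq\int e^{p_2(T^x_\lambda\phi(x,\xi)-\psi(\xi))}\,d\gamma_{v_2}(x)\le1.
\]
Subtract $T_\lambda\psi(\xi)$ from both sides of \eqref{submean}, multiply by $p_2$ and exponentiate. Jensen's inequality in $\xi'$ and integration in $x$ yield
\[
\int e^{p_2(\phi(x,\xi)-T_\lambda\psi(\xi))}\,d\gamma_{v_2}(x)\le T_\lambda J(\xi)\le1.
\]
Using Lemma \ref{hyper} again, now in $\xi$, we conclude that
\[
\|e^\phi\|_{(2)}\le\|e^{T_\lambda\psi}\|_{L^{q_2}(\gamma_{v_2'})}\le\|e^\psi\|_{L^{q_1}(\gamma_{v_1'})}=\|e^\phi\|_{(1)}.
\]
Equality in the second step forces $\psi$ to be constant. Equality in the first forces $J=1$ almost everywhere, so that $\phi(\cdot,\xi)$ is the constant $\psi(\xi)$ for almost every $\xi$. Thus $\phi$ is constant.

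\medskip
{\bf General exponents.} For $0<\rho<1$ the function $u^\rho(z)=u(\rho z)e^{-(1-\rho^2)|z|^2/4}$ is admissible and has Gaussian decay. Apply the first part to $u^\rho$, with every infinite exponent replaced by $n$, and call the constant $S_n^d$. As $n\to\infty$ the norms on both sides converge to those with the original exponents. Moreover $\limsup S_n\le S$, because $\nu_n(a+\kappa)\to1$ uniformly for $0<a\le1$, while $\nu_n(a)\ge\nu_n(1)\to1$. Hence
\[
\|G_{\kappa,\kappa}u^\rho\|_{p_2,q_2}\le S^d\|u^\rho\|_{p_1,q_1}\le S^d\rho^{-d/p_1-d/q_1}\|u\|_{p_1,q_1}.
\]
Now let $\rho\to1$ and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} gives \eqref{mainest} and its version for families. Put $a_0=\kappa\tp/p_1$ if $p_2<p_1$, and $a_0=+\infty$ otherwise. Define $b_0$ in the same way from $q_1,q_2$. By \eqref{grad}, $R$ is nondecreasing in $a$ for $a<a_0$ and decreasing for $a>a_0$, and likewise in $b$. The condition $t\ge t_*$ is equivalent to $a_0+b_0\ge1$.

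\medskip
{\it (a)} As $a_0+b_0\ge1$, from any $(a,b)$ with $a+b<1$ we can reach the segment $a+b=1$ without decreasing $R$. So $S$ is the supremum of $R$ on that segment. By Example \ref{ex}(i), $S^d$ is then the supremum over the $g_s$ of the quotient defining $\cN'$. For finite exponents, Proposition \ref{key} shows that every extremiser satisfies $|\cB f|=C|\cB g_s|$ for one fixed $s$. Hence it is a multiple of $g_s$.

\medskip
{\it (b)} Now $\tp,\tq<\infty$ and $a_0+b_0<1$. H\"older's inequality
\[
\|G_{\kappa,\kappa}u\|_{p_2,q_2}\le\|G_{\kappa,\kappa}\|_{\tp,\tq}\|u\|_{p_1,q_1},\qquad 0\le u\in L^{p_1,q_1},
\]
is an equality exactly for the multiples of $G_{a_0,b_0}$. This is also true when $p_1$ or $q_1$ is infinite. In particular $S^d=R(a_0,b_0)^d=\|G_{\kappa,\kappa}\|_{\tp,\tq}$.

Suppose that $\cN'=S^d$, and take a maximising sequence $f_n$ of norm one. The $Vf_n$ are uniformly bounded, so a subsequence of $\cB f_n$ converges locally uniformly to an entire function $F$. By Fatou's lemma and dominated convergence, $u=e^{-|z|^2/4}|F(x-i\xi)|$ is nonzero and gives equality in H\"older's inequality. Thus $u=CG_{a_0,b_0}$. Then $F$ has no zeros and $\log|F|$ is harmonic, which means that $a_0+b_0=1$. This contradiction shows that $\cN'<S^d$.

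For the rest of (b) let $p_1,q_1<\infty$. The best of the Gaussians $g_s$ corresponds to a maximum point $(a,b)$ of $R$ on the open segment $a+b=1$. At this point $v_1-v_2=v_1'-v_2'$. The common value is negative, since $a>a_0$ or $b>b_0$. Let $h(z)=e^{\zeta(x_1-i\xi_1)}$ with $\zeta>0$. Adding to $g_s$ a suitable multiple of one of its translates, we obtain $f\in\cS(\rd)$ with $\cB f=(1+\eps e^{\zeta w_1})\cB g_s$. In \eqref{ratio} this corresponds to $e^\phi=|1+\eps h|$. With $Y=\re h$ and $0<\eps\le1$,
\[
|1+\eps h|^p=1+p\eps Y+\tfrac12p\eps^2\big(pY^2-\re (h^2)\big)+O\big(\eps^3(1+|h|)^{p+3}\big),
\]
and $|h|$ does not depend on $\xi$. Let $\bE_i$ and $\Var_i$ refer to $\gamma_{v_i}\otimes\gamma_{v_i'}$. Integrating first in $x$ and then in $\xi$, we find
\begin{gather*}
\log\|e^\phi\|_{(i)}=\eps\re\bE_ih-\tfrac12\eps^2\re\bE_i(h^2)+\tfrac12\eps^2D_i+O(\eps^3),\\
D_i=p_i\,\bE_i\Var_i(Y\mid\xi)+q_i\Var_i\bE_i(Y\mid\xi).
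\end{gather*}
The moments $\bE_i(h^k)=e^{k^2\zeta^2(v_i-v_i')/2}$ do not depend on $i$. On the other hand, $D_i/\Var_iY$ lies between $p_i$ and $q_i$, and $\Var_iY\sim\frac12e^{2\zeta^2v_i}$ as $\zeta\to\infty$. Since $v_2>v_1$, we can fix $\zeta$ with $D_2>D_1$. For small $\eps$ the function $f$ then does strictly better than the best $g_s$.

To prove \eqref{dimfree} we randomise, as in the Marcinkiewicz--Zygmund theorem. Take any $a,b>0$ with $a+b\le1$, and let $f_\alpha$, $u_n$ be as in Example \ref{ex}(ii). Let $f=\sum_{|\alpha|\le n}Z_\alpha f_\alpha$, where the $Z_\alpha$ are independent standard complex Gaussian variables. Then $(\bE|Vf(z)|^r)^{1/r}=c_ru_n(z)$ for every $r>0$. Choose $r=\min\{p_2,q_2\}$ and $s=\max\{p_1,q_1\}>r$. Two applications of Minkowski's inequality give
\[
c_r\|G_{\kappa,\kappa}u_n\|_{p_2,q_2}\le\big(\bE\|G_{\kappa,\kappa}Vf\|_{p_2,q_2}^r\big)^{1/r}\le\cN'\big(\bE\|Vf\|^s_{p_1,q_1}\big)^{1/s}\le\cN'c_s\|u_n\|_{p_1,q_1}.
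\]
As $n\to\infty$ we obtain $c_rR(a,b)^d\le c_s\cN'$, and \eqref{dimfree} follows.

\medskip
{\it (c)} Testing on the families of Example \ref{ex}(ii) shows, by monotone convergence, that $S^d$ is optimal for families. The limit in $d$ follows from (a) and (b), unless $t<t_*$ and $p_1$ or $q_1$ is infinite. In that case replace the infinite exponents by a large $n$, obtaining $p_1^n,q_1^n$ and the quantities $\cN'_n$, $S_n$. Corollary \ref{cor}(a), whose proof below uses only Proposition \ref{key}, gives $\cN'_n\le E_n^d\cN'$ with $E_n=E(p_1^n,q_1^n;p_1,q_1)$. Hence $\liminf_{d\to\infty}(\cN')^{1/d}\ge S_n/E_n$. As $n\to\infty$ we have $E_n\to1$, and $\liminf S_n\ge S$ by pointwise convergence of $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
{\it (a)} For $\kappa=0$ we have $R(a,b)=R(1,1)a^{\delta/2}b^{\eta/2}$. Its supremum is $E(p_1,q_1;p_2,q_2)$, both on $a+b\le1$ and on $a+b=1$. As $R$ is nonincreasing in $\kappa$, the upper bound follows by letting $\kappa\to0$ in Proposition \ref{key}. The functions $g_s$ give the lower bound.

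{\it (b)} Here $t_*=0$, so the norm is $A(t)^d$. If $a+b\le1$ then $a_t+b_t\le1$, and by the Cauchy--Schwarz inequality
\[
\frac{d}{dt}\log\big(\nu_p(a_t)\nu_q(b_t)\big)=\frac2p+\frac2q-\frac1{pa_t}-\frac1{qb_t}\le\big(p^{-1/2}-q^{-1/2}\big)^2.
\]
Integration gives the bound. It is optimal because at $t=0$ the right-hand side is the supremum of the derivative over $(a,b)$.
\end{proof}

\begin{remark}\label{exactfrac}
Let $p_1=q_1\le p_2=q_2$. Suppose that either $p_1\le2\le p_2$, or $\beta\le2$ and $p_2\ge1$. Then for all $t>0$,
\[
\cN_\beta(t)=e^{-td^\beta}(4\pi/p_2)^{d/p_2}(4\pi/p_1)^{-d/p_1}.
\]
Indeed, $\Phi_0$ gives this value and is extremal for the inclusions between unmixed spaces. So it suffices that $e^{-t(H^\beta-d^\beta)}$ be a contraction on some $M^{p,p}$ with $p_1\le p\le p_2$. This is clear for $p=2$.

For $p\ge1$ it is enough that $y\mapsto e^{-t((|y|+d)^\beta-d^\beta)}$ be the characteristic function of a probability measure on $\mathbb R$. The operator is then an average of the $e^{i\theta(H-d)}$, which rotate $\cB f$ and are isometries of $M^{p,p}$ (an average of this kind is used for $P_k$ in \cite[Sec.\ 3]{BMNTT}). For $\beta\le1$, P\'olya's criterion applies directly. For $1<\beta\le2$ write $(|y|+d)^\beta-d^\beta=\beta d^{\beta-1}|y|+\Psi(y)$. By the same criterion $\Psi''=\beta(\beta-1)(|y|+d)^{\beta-2}$ is the Fourier transform of a finite positive measure $\mu$. Thus $\Psi(y)=\int(1-\cos y\theta)\theta^{-2}d\mu(\theta)$ is a L\'evy--Khinchin exponent, and so is $|y|$.
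\end{remark}

\section{The optimal constants for $H^\beta$}\label{frac}

This section contains the proof of Theorem \ref{asym}. We fix $\tau=\min\{1,p_1,q_1,p_2,q_2\}$ and $\ell>2d/\tau$, and write $f^*=f^*_\ell$. For $L>0$ and $n\in\bZ^{2d}$ let $Q_n=L(n+[0,1)^{2d})$. A \emph{step function} is a compactly supported function $\mu\ge0$ which is constant on each $Q_n$. If $|U|$ is $L\bZ^{2d}$-periodic, integration in $x$ and then in $\xi$ gives
\begin{equation}\label{step}
\|\mu U\|_{p,q}=\|\mu\|_{p,q}\,[U]_{p,q}.
\end{equation}

The next lemma reassembles the phase space pieces of an arbitrary function into a periodic one.

\begin{lemma}\label{glue}
Let $p_2<p_1$, $q_2<q_1$, and let $\chi\in C_c^\infty((0,1)^{2d})$ with $0\le\chi\le1$. For $L\ge1$ with $L^2\in2\pi\bZ$, put $\chi_n(z)=\chi(z/L-n)$ and $X=\sum_n\chi_n$. Then for every step function $\mu$,
\[
\|\mu X\,Vf\|_{p_2,q_2}\le(K^\tau+CL^{-\tau})^{1/\tau}\,\|\mu\|_{\tp,\tq}\,\|f\|_{M^{p_1,q_1}},
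\]
with $C$ independent of $L$, $\mu$ and $f$.
\end{lemma}

\begin{proof}
Let $\|f\|_{M^{p_1,q_1}}=\|\mu\|_{\tp,\tq}=1$. Let $I$ be the finite set of $(i,j)\in\bZ^d\times\bZ^d$ such that $\mu>0$ on $Q_{(i,j)}$. The value of $\mu$ on that cube can be written as
\[
(\rho_{ij}/L^d)^{1/\tp}(\rho_j/L^d)^{1/\tq},\qquad\text{where }\sum_i\rho_{ij}=1,\quad\sum_j\rho_j=1.
\]
By continuity we may assume that the $\rho_{ij}$ and $\rho_j$ are rational, with common denominator $M$. Choose an $M\bZ^{2d}$-periodic map $\iota\colon\bZ^{2d}\to I$ of the form $\iota(n',n'')=(i(n',n''),j(n''))$ with two properties. The function $j(\cdot)$ takes each value $j$ with frequency $\rho_j$. For each $n''$, the function $i(\cdot,n'')$ takes each value $i$ with frequency $\rho_{i,j(n'')}$.

Set $\lambda_{(i,j)}=(L^d/\rho_{ij})^{1/p_1}(L^d/\rho_j)^{1/q_1}$. For a function $U$ on $\rdd$ define a periodic function $\cR U$ by
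\[
\cR U(Ln+z)=\lambda_{\iota(n)}\,U(L\iota(n)+z),\qquad z\in Q_0,\quad n\in\bZ^{2d}.
\]
Counting cubes shows that $[\cR U]_{p,q}=\|WU\|_{p,q}$, where $W=\lambda_{(i,j)}(\rho_{ij}/L^d)^{1/p}(\rho_j/L^d)^{1/q}$ on $Q_{(i,j)}$ for $(i,j)\in I$, and $W=0$ elsewhere. In particular,
\begin{equation}\label{rearr}
[\cR U]_{p_1,q_1}\le\|U\|_{p_1,q_1},\qquad[\cR U]_{p_2,q_2}=\|\mu U\|_{p_2,q_2}.
\end{equation}

Now let
\[
h=\sum_{n\in\bZ^{2d}}\lambda_{\iota(n)}\,\pi\big(Ln-L\iota(n)\big)\,\chi_{\iota(n)}^\w f.
\]
Because $L^2\in2\pi\bZ$, the map $n\mapsto\pi(Ln)$ is a group homomorphism. The series therefore consists of lattice shifts of finitely many Schwartz functions, and it converges in $\cS'$. Its sum is invariant under $\pi(LMn)$, so $h\in\mathcal P\cup\{0\}$.

At the point $Ln+z$, $z\in Q_0$, the transform of the term of index $n-k$ has modulus
\[
\lambda_{\iota(n-k)}\big|V(\chi^\w_{\iota(n-k)}f)\big(L\iota(n-k)+Lk+z\big)\big|.
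\]
The symbol $\chi_{\iota(n-k)}$ vanishes at this argument unless $k=0$. So \eqref{cut} with $\eps=1/L$ gives
\[
\big||Vh|-\cR(X|Vf|)\big|\le\frac CL\sum_{k\in\bZ^{2d}}\la k\ra^{-N}\,\cR\big(f^*(\cdot+Lk)\big)(\cdot-Lk).
\]
Take $N\tau>2d$. By \eqref{rearr}, translation invariance and Lemma \ref{mult}(a), the right-hand side is $O(1/L)$ in $[\,\cdot\,]_{p_1,q_1}$. The same is then true in the smaller quasi-norm $[\,\cdot\,]_{p_2,q_2}$. Using \eqref{rearr} twice more,
\[
\|\mu XVf\|_{p_2,q_2}^\tau\le[Vh]_{p_2,q_2}^\tau+CL^{-\tau}\le K^\tau[Vh]^\tau_{p_1,q_1}+CL^{-\tau}\le K^\tau+2CL^{-\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
{\bf Case $t\to+\infty$.} For every $s$,
\[
\|e^{td^\beta}e^{-tH^\beta}-P_0\|_{Q^{-s}\to Q^s}=\sup_{k\ge1}\,(2k+d)^se^{-t((2k+d)^\beta-d^\beta)}\longrightarrow0.
\]
Hence $e^{td^\beta}\cN_\beta(t)$ tends to the norm of $P_0$. Now $P_0f=Vf(0)\Phi_0$ and $|V\Phi_0|=G_{1/2,1/2}$. By invariance under time-frequency shifts, the functional $f\mapsto Vf(0)$ has the same norm as the inclusion $M^{p_1,q_1}\hookrightarrow M^{\infty,\infty}$. Corollary \ref{cor}(a) gives \eqref{large}.

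\medskip
{\bf Case $t\to0$.} Let $t\le1$, $\eps=t^{1/(2\beta)}$ and $m(z)=e^{-|z|^{2\beta}}$. For a function $\varphi$ on $\rdd$ write $\varphi_\eps=\varphi(\eps\,\cdot)$, so that $\|m_\eps\|_{\tp,\tq}=t^{-\sigma}\|m\|_{\tp,\tq}$. Put $\bar p=\max\{p_1,p_2\}$ and $\bar q=\max\{q_1,q_2\}$. H\"older's inequality reads
\begin{equation}\label{holder}
\|FU\|_{p_2,q_2}\le\|F\|_{\tp,\tq}\|U\|_{\bar p,\bar q}.
\end{equation}

\smallskip
\emph{Step 1: reduction to a multiplication operator.} Let $f_s=e^{-sH^\beta}f$ for $0\le s\le1$. Lemma \ref{mult}(b), applied to the symbols $b_s$ and $s^Nb_s$ of Proposition \ref{symb}, gives
\[
|Vf_s(z)|\le C(1+s\la z\ra^{2\beta})^{-N}f^*(z).
\]
The same bound follows for $(f_s)^*_{\ell+2\beta N}(z)$. Applying the lemma to $a_\beta$ and $f_s$, we obtain
\[
\partial_sVf_s(z)=-V(H^\beta f_s)(z)=-|z|^{2\beta}Vf_s(z)+O\big(\la z\ra^{2\beta-1}(1+s\la z\ra^{2\beta})^{-N}f^*(z)\big).
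\]
We integrate this equation for fixed $z$, using $e^{-(t-s)y}(1+sy)^{-N}\le C(1+ty)^{-N}$ for $y\ge0$ and $0\le s\le t$. The result is
\[
|Vf_t-m_\eps Vf|\le Ct\la z\ra^{2\beta-1}(1+t|z|^{2\beta})^{-N}f^*.
\]
Here $t\la z\ra^{2\beta-1}$ is at most $\eps\la\eps z\ra^{2\beta-1}$ if $2\beta\ge1$, and at most $t$ otherwise. For $N$ large, \eqref{holder} and Lemma \ref{mult}(a) thus yield
\[
\|Vf_t-m_\eps Vf\|_{p_2,q_2}\le C\max\{t,\eps\}\,t^{-\sigma}\|f\|_{M^{p_1,q_1}}.
\]
It remains to prove that
\[
\cM(\eps)\coloneqq\sup_{f\ne0}\frac{\|m_\eps Vf\|_{p_2,q_2}}{\|m_\eps\|_{\tp,\tq}\|Vf\|_{p_1,q_1}}\longrightarrow K\qquad(\eps\to0).
\]
For lower bounds we test on $f=\varphi_\eps^\w h$, with $0\le\varphi\in C_c^\infty(\rdd)$ and $h\in M^{\infty,\infty}$. By \eqref{cut},
\begin{equation}\label{trial}
Vf=\varphi_\eps Vh+O\big(\eps\la\eps z\ra^{-N}h^*\big).
\end{equation}

\smallskip
\emph{Step 2: $p_2\ge p_1$ or $q_2\ge q_1$.} By \eqref{holder} and Corollary \ref{cor}(a), $\cM(\eps)\le K$. If both inequalities between the exponents hold, then $\cM(\eps)\to K$, because $m_\eps$ increases to $1$.

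If $p_2<p_1$ and $q_2\ge q_1$, then $K=(\nu_{q_2}(1)/\nu_{q_1}(1))^d$. Take for $h$ the constant function with $|Vh|=G_{0,1}$. Then $h^*\le C\la\xi\ra^{-\ell}$, so the error in \eqref{trial} is $O(\eps^{1-d/p_i})$ in $L^{p_i,q_i}$. For every $F\in C_c(\rdd)$,
\[
\eps^{d/p}\|F_\eps G_{0,1}\|_{p,q}\longrightarrow\|F(\cdot,0)\|_{L^p}\,\nu_q(1)^d.
\]
We use this with $F=\varphi$ and $F=m\varphi$. Since $\|m\|_{\tp,\infty}=\|m(\cdot,0)\|_{L^{\tp}}$, we get
\[
\liminf_{\eps\to0}\cM(\eps)\ge K\,\frac{\|(m\varphi)(\cdot,0)\|_{L^{p_2}}}{\|m(\cdot,0)\|_{L^{\tp}}\|\varphi(\cdot,0)\|_{L^{p_1}}}.
\]
The supremum of the last quotient over $\varphi$ is $1$.

If $p_2\ge p_1$ and $q_2<q_1$, we argue in the same way with $h$ a multiple of $\delta_0$, using $\eps^{d/q}\|F_\eps G_{1,0}\|_{p,q}\to\nu_p(1)^d\|F(0,\cdot)\|_{L^q}$.

\smallskip
\emph{Step 3: $p_2<p_1$ and $q_2<q_1$.} Let $h\in\mathcal P$. Then $h^*$ is bounded, and the error in \eqref{trial} is $O(\eps^{1-d/p_i-d/q_i})$ in $L^{p_i,q_i}$. For $0\le F\in C_c(\rdd)$, uniform approximation of $F_\eps$ by step functions and \eqref{step} give
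\[
\eps^{d/p+d/q}\|F_\eps Vh\|_{p,q}\longrightarrow\|F\|_{p,q}\,[Vh]_{p,q}.
\]
(When $p=q$ this holds for any period lattice.) Consequently
\[
\liminf_{\eps\to0}\cM(\eps)\ge\frac{[Vh]_{p_2,q_2}}{[Vh]_{p_1,q_1}}\cdot\frac{\|m\varphi\|_{p_2,q_2}}{\|m\|_{\tp,\tq}\|\varphi\|_{p_1,q_1}}.
\]
The second factor tends to $1$ as $\varphi$ increases to $m^{\tp/p_1}\|m(\cdot,\xi)\|_{L^{\tp}}^{\tq/q_1-\tp/p_1}$, the extremiser of H\"older's inequality. Thus $\liminf\cM(\eps)\ge K$.

For the opposite inequality fix $\chi$ and $L$ as in Lemma \ref{glue}. Let $\mu$ be the step function equal to $m(\eps Ln)$ on $Q_n$ for $|n|\le\eps^{-2}$, and to zero elsewhere. After rescaling, dominated convergence shows that $\|m_\eps-\mu\|_{\tp,\tq}=o(\|m_\eps\|_{\tp,\tq})$. Write
\[
m_\eps=\mu X+\mu(1-X)+(m_\eps-\mu).
\]
We estimate the contribution of the first term by Lemma \ref{glue}, and those of the other two by \eqref{holder} and \eqref{step}. This gives
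\[
\limsup_{\eps\to0}\cM(\eps)^\tau\le K^\tau+CL^{-\tau}+\|1-\chi\|_{L^{\tp,\tq}([0,1]^{2d})}^\tau.
\]
Let first $L\to\infty$, and then let $\chi$ increase to $1$. The last term tends to zero because $\tp,\tq<\infty$. This proves \eqref{small}.
\end{proof}

\end{document}
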